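\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\tC}{\widetilde C}
\newcommand{\tr}{\widetilde\rho}
\newcommand{\tu}{\widetilde u}
\newcommand{\dv}{\operatorname{div}}

\title[Supercritical inhomogeneous Navier-Stokes equations]
{Global strong solutions of the inhomogeneous Navier-Stokes equations with vacuum, rough density and supercritical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inhomogeneous incompressible Navier-Stokes equations in $\R^n$, $n\geq3$, are studied with a dissipation of symbol $|\xi|^{1+n/2}/g(|\xi|)$, where $g$ is slowly increasing and $\int^\infty dr/(rg(r))=\infty$. Large data of finite energy are shown to generate a global solution that is strong for positive times. The density needs no regularity and may have compact support. The solution is unique in the Leray-Hopf class under a mild condition on the initial velocity, which is unnecessary in the critical case $g=1$. It decays exponentially if the density belongs to $L^{2n/(n+2)}$.
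\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\qquad x\in\R^n,\ t>0,\\[1mm]
\partial_t(\rho u)+\dv(\rho u\otimes u)+\cL u+\nabla p=0,\\[1mm]
\dv u=0,\\[1mm]
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
\end{array}\right.
\end{equation}
for the density $\rho\geq0$, the velocity $u$ and the pressure $p$ of a fluid in dimension $n\geq3$. The dissipation is the Fourier multiplier
$$\widehat{\cL f}(\xi)=m(|\xi|)\widehat f(\xi),\qquad m(r)=\frac{r^{2\alpha}}{g(r)},\qquad \alpha=\frac12+\frac n4,$$
where $g$ is a positive $C^1$ function on $(0,\infty)$ with
\begin{equation}\label{g1}
0\leq rg'(r)\leq\tfrac25\,g(r).
\end{equation}
For $g=1$ we have $\cL=(-\Delta)^\alpha$, and the energy is scale invariant. For unbounded $g$ the problem is supercritical.

When $\cL$ is replaced by $-\Delta$, global weak solutions with vacuum go back to Simon \cite{Simon} and P.-L. Lions \cite{PLL}, and local strong solutions to Choe-Kim \cite{CK}. Uniqueness for densities that are only bounded was obtained in \cite{PZZ} without vacuum and in \cite{DM} with vacuum; see \cite{DW} for critical spaces. In two dimensions, Hao-Shao-Wei-Zhang \cite{HSWZ} proved uniqueness for $L^2$ velocities when the density has a positive lower bound. Patches in vacuum and bounded domains are treated in the recent papers \cite{Violini,HWang}, and a planar fractional system with nearly constant density in \cite{LMX}. In three dimensions, the global strong solutions in these works require small data.

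For constant density, J.-L. Lions \cite{JLL} proved global regularity for large data when $g=1$. Tao \cite{Tao} extended this to $\int_1^\infty dr/(rg(r)^2)=\infty$ and conjectured that
\begin{equation}\label{g2}
\int_1^\infty\frac{dr}{rg(r)}=\infty
\end{equation}
is enough. The conjecture was proved by Barbato-Morandin-Romito \cite{BMR}. For variable density bounded away from zero, the case $g=1$ is due to Fang-Zi \cite{FZ}, and Tao's logarithmic case to Han-Wei \cite{HW}. The work closest to this one is that of Wang-Ye \cite{WY}, who allowed vacuum. For $g=1$ and
\begin{equation}\label{WYdata}
0\leq\rho_0\in L^{\frac{2n}{n+2}}\cap L^\infty,\qquad\nabla\rho_0\in L^{\frac{4n}{n+6}}\cap L^2,\qquad u_0\in\dot H^\alpha,
\end{equation}
they constructed a unique global strong solution and proved its exponential decay. Here we weaken the dissipation down to \eqref{g2}, remove the hypothesis on $\nabla\rho_0$, admit initial velocities of merely finite energy, and prove uniqueness among weak solutions.

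We write $\Lambda=(-\Delta)^{1/2}$, $\|\cdot\|_r=\|\cdot\|_{L^r(\R^n)}$ and $\dot u=\partial_tu+u\cdot\nabla u$. The Leray projector is $\mathbb P$. Let $V$ be the Hilbert space of real (scalar or vector) tempered distributions $a$ with $\widehat a\in L^1_{loc}$ and
$$\|a\|_V^2:=\int m(|\xi|)|\widehat a(\xi)|^2\,d\xi<\infty .$$
Thus $V=\dot H^\alpha$ if $g=1$. The density $0\leq\rho_0\in L^\infty$ will satisfy one of two conditions at infinity, which determines a space $X$:
\begin{itemize}
\item[(D1)] $\rho_0\in L^{\frac{2n}{n+2}}$, and then $X:=V$;
\item[(D2)] $\{\rho_0<c\}$ has finite measure for some $c>0$, and then $X:=V\cap L^2$.
\end{itemize}
A subscript $\sigma$ denotes divergence-free fields. The space $\cH$ of finite-energy data is the closure of $X_\sigma$ in $L^2(\rho_0\,dx)$. It contains $L^2_\sigma$. We put $E_0=\|\sqrt{\rho_0}u_0\|_2^2$.

A \emph{Leray-Hopf solution} is a pair with $0\leq\rho\in L^\infty((0,\infty)\times\R^n)$ and $u\in L^2(0,\infty;V_\sigma)$ that satisfies \eqref{NS}, initial data included, against test functions in $C_c^\infty([0,\infty)\times\R^n)$ (divergence-free ones for the momentum equation), together with
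\begin{equation}\label{EI}
\|\sqrt\rho u(t)\|_2^2+2\int_0^t\|u\|_V^2\,d\tau\leq E_0\qquad\text{for a.e. }t>0.
\end{equation}

The main result is the following.

\begin{thm}\label{Th1}
Let $n\geq3$ and let $g$ satisfy \eqref{g1} and \eqref{g2}. Let $0\leq\rho_0\in L^\infty$ satisfy {\rm(D1)} or {\rm(D2)}, and let $u_0\in\cH$. Then \eqref{NS} has a global Leray-Hopf solution with the following properties.

{\rm(i)} Equality holds in \eqref{EI}, the equation $\rho\dot u+\cL u+\nabla p=0$ holds almost everywhere, and for every $\tau>0$,
\begin{gather*}
u\in L^\infty(\tau,\infty;V),\qquad\partial_tu\in L^2(\tau,\infty;V),\qquad\nabla u\in L^2(\tau,\infty;L^\infty),\\
\sqrt\rho\,\partial_tu,\ \cL u,\ \nabla p\in L^\infty(\tau,\infty;L^2)\cap L^2(\tau,\infty;L^2).
\end{gather*}

{\rm(ii)} It is the only Leray-Hopf solution with these data if $g$ is bounded, or if
\begin{equation}\label{U}
u_0=a+b,\qquad a\in X_\sigma,\quad b\in L^2_\sigma,\quad g(\Lambda)b\in L^2.
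\end{equation}

{\rm(iii)} If $u_0\in X_\sigma$, then
$$u\in L^\infty(0,\infty;V),\qquad\sqrt\rho\,\partial_tu,\ \cL u\in L^2(0,\infty;L^2),\qquad\nabla u\in L^1(0,T;L^\infty)$$
for all $T<\infty$, and also for $T=\infty$ in case {\rm(D1)}. If in addition $\nabla\rho_0\in L^r$ for some $1\leq r\leq\infty$, then $\nabla\rho\in L^\infty(0,T;L^r)$ for the same $T$.

{\rm(iv)} In case {\rm(D1)} there is $\gamma>0$, depending only on $n$, $g$ and the norm of $\rho_0$ in $L^{\frac{2n}{n+2}}\cap L^\infty$, such that for a.e. $t\geq1$,
\begin{align*}
\|\sqrt\rho u(t)\|_2^2+\|u(t)\|_V^2&+\|\sqrt\rho\,\partial_tu(t)\|_2^2+\|\cL u(t)\|_2^2+\|p(t)\|_{H^1}^2\\
&+\int_t^\infty\big(\|\partial_tu\|_V^2+\|\nabla u\|_\infty^2\big)\,d\tau\leq\tC e^{-\gamma t},
\end{align*}
where $\tC$ depends only on the same quantities and on $E_0$.
\end{thm}

\begin{rem}
The theorem applies to $\cL=(-\Delta)^{\frac12+\frac n4}/\log(e+\Lambda)$, and to $g(r)=\log(K+r)\log\log(K+r)$ with $K$ large. In these cases \eqref{U} holds for all $u_0\in H^\delta_\sigma$, $\delta>0$. The density may be the indicator function of any set of finite measure. To our knowledge, global regularity under \eqref{g2} is new for variable density even when $\rho_0$ is smooth and bounded away from zero. For $\rho_0=1$ the proof gives a short route to the a priori bound behind \cite{BMR}, although that paper allows less regular $g$ than \eqref{g1}.
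\end{rem}

\begin{rem}
For $g=1$, Theorem \ref{Th1} gives existence and uniqueness in the energy space itself. Under \eqref{WYdata} the solution is that of \cite{WY}, by (ii). It then also satisfies the top-order bounds of \cite{WY}, namely those on $\sqrt\rho\,\partial_{tt}u$, on $\sup_t\|\partial_tu\|_V$ and in $L^{\frac{4n}{n-2}}$. Their proof uses $\nabla\rho_0\in L^2$, and we do not claim them in the present generality. We also leave open uniqueness for unbounded $g$ when \eqref{U} fails.
\end{rem}

Let us describe the proof. Put $D=\|u\|_V^2$. Testing with $\partial_tu$, as in \cite{WY}, gives roughly $D'\leq Cg^2D^2$, which leads only to Tao's condition. The improvement in \cite{BMR} comes from a recursive inequality for the energy and dissipation above a given frequency. That argument splits the energy into Fourier shells, and no such splitting is at hand for $\int\rho|u|^2$ with a rough, vanishing $\rho$.

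We keep the idea of estimating a tail of the dissipation, but take the tail in time. Fix $T$, and let $G(s)$ be the value of $g$ at the frequency whose dissipation time is $s$. On $[T-s,T]$ we compare $u$ with a field \emph{frozen in time}, the low-frequency part of $u(T-s)$. The relative energy identity contains no derivative of $\rho$, and it yields
\begin{equation}\label{idea}
\int_{T-s}^TD\,dt\leq C\,D(T-s)\Big[s+G(s)^2\Big(\int_{T-s}^T\sqrt D\,dt\Big)^2\Big].
\end{equation}
The last term is quadratic in $D$, so after taking a square root only one power of $G$ remains. Hardy's inequality and \eqref{g2} then produce a scale $s$, bounded below in terms of the energy, at which $G(s)^2\int_{T-s}^TD$ is small. At that scale the higher-order estimates close.

The other ingredients adapt known ideas. Time weights are used as in \cite{PZZ,WY}, and the weighted Poincar\'e inequality behind the exponential decay comes from \cite{HLL,WY}. For uniqueness we use the weak-strong comparison of \cite{PLL} and measure the difference of the densities in a norm of order $-1$, as in \cite{DW}. We also rely on the observation of \cite{HSWZ} that $\sqrt t\,\nabla u\in L^2_tL^\infty_x$ can replace $\nabla u\in L^1_tL^\infty_x$.

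Section 2 contains the proof of Theorem \ref{Th1}. The appendix applies the same argument to $(-\Delta)^\beta$ for a range of $\beta<\frac12+\frac n4$ that depends explicitly on the data.

\section{The proof of Theorem \ref{Th1}}

We first collect inequalities adapted to a time scale. We then prove the main estimates for approximate solutions, pass to the limit, study the solution near $t=0$, and prove uniqueness. Set $\bar\rho=1+\|\rho_0\|_\infty$. Constants $C$ depend only on $n$ and $\bar\rho$, and in particular not on $g$. Constants $\tC$ may also depend on $g$ and the data.

\subsection{Preliminary inequalities}

By \eqref{g1},
$$2<2\alpha-\tfrac25\leq \frac{rm'(r)}{m(r)}\leq2\alpha.$$
For $s>0$ define $N_s$ by $m(N_s)=1/s$, and put $G(s)=g(N_s)$. Then
\begin{equation}\label{G}
sN_s^{2\alpha}=G(s),\qquad0\leq-sG'(s)\leq\tfrac15G(s).
\end{equation}
Hence $G(s)\leq G(\eta s)\leq\eta^{-1/5}G(s)$ for $0<\eta\leq1$. The function $sG(s)^2$ is increasing and tends to $0$ as $s\to0$. The substitution $s=1/m(r)$ shows that \eqref{g2} is equivalent to
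\begin{equation}\label{G2}
\int_0^1\frac{ds}{sG(s)}=\infty.
\end{equation}
Given $s$, we write $a=a^\ell+a^h$ for the sharp Fourier splitting into $|\xi|\leq N_s$ and $|\xi|>N_s$. With $q=\frac{2n}{n-1}$, let
$$|f|_s=\|f\|_2+N_s^{-1/2}\|f\|_q,\qquad[a]_s=\|a\|_V+\sqrt s\,\|\cL a\|_2.$$

\begin{lemma}\label{Lineq}
For $s>0$ and measurable $0\leq\rho\leq\bar\rho$,
\begin{align}
|\rho a|_s&\leq C\big(\|\sqrt\rho a\|_2+\sqrt s\,\|a\|_V\big),\label{ia}\\
\int|f||a||\nabla b|\,dx&\leq CG(s)|f|_s\|a\|_V\|b\|_V,\label{ib}\\
\|a\cdot\nabla b\|_2&\leq CG(s)\|a\|_V[b]_s,\label{ic}\\
\sqrt s\,\|a\cdot\nabla a\|_V&\leq CG(s)[a]_s^2,\label{id}\\
\|\sqrt\rho a\|_2^2&\leq C\big(G(s)\|\rho\|_{\frac{2n}{n+2}}+s\big)\|a\|_V^2.\label{ie}
\end{align}
Moreover, if $a\in V$ and $\cL a=\mathbb Pf$, then
\begin{equation}\label{if}
\|\nabla a\|_\infty\leq CG(s)\big(s^{-1/2}\|a\|_V+|f|_s\big).
\end{equation}
\end{lemma}

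\begin{proof}
Write $N=N_s$ and $G=G(s)$, so that $\sqrt sN^\alpha=\sqrt G$. We have $m(r)\geq r^{2\alpha}/G$ for $r\leq N$, and $m(r)\geq s^{-1}(r/N)^{2\alpha-2/5}$ for $r\geq N$. Therefore
\begin{equation}\label{lh}
\begin{aligned}
\|a^\ell\|_{\dot H^\alpha}&\leq\sqrt G\,\|a\|_V,\\
\|a^h\|_{\dot H^\theta}&\leq N^\theta\sqrt s\,\|a\|_V&&(0\leq\theta\leq\alpha-\tfrac15),\\
\|a^h\|_{\dot H^\theta}&\leq N^\theta s\,\|\cL a\|_2&&(0\leq\theta\leq2\alpha-\tfrac25).
\end{aligned}
\end{equation}
Since $\alpha<\frac n2<2\alpha-\frac25$, the Cauchy-Schwarz inequality also gives
\begin{equation}\label{L1}
\|\widehat{a^\ell}\|_1\leq CN^{n/2}\sqrt s\,\|a\|_V,\qquad\|\widehat a\|_1\leq CN^{n/2}\sqrt s\,[a]_s.
\end{equation}

From $\dot H^{1/2}\subset L^q$ we get $|a^h|_s\leq C\sqrt s\|a\|_V$. Thus $\|\rho a^\ell\|_2$ is bounded by the right side of \eqref{ia}. So is $N^{-n/2}\|\rho a^\ell\|_\infty$, by \eqref{L1}. The inequality $\|f\|_q\leq\|f\|_2^{1-1/n}\|f\|_\infty^{1/n}$ now gives \eqref{ia}. Estimate \eqref{ie} follows from \eqref{lh} and $\dot H^\alpha\subset L^{\frac{4n}{n-2}}$.

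For $\theta_1\in\{0,\frac14\}$ and $\theta_2\in\{0,\pm\frac14\}$, both $\alpha-\theta_1$ and $\alpha-1-\theta_2$ lie in $[0,\frac n2)$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{HS}
\big\||a||\nabla b|\big\|_r\leq C\|a\|_{\dot H^{\alpha-\theta_1}}\|b\|_{\dot H^{\alpha-\theta_2}},\qquad\frac1r=\frac12+\frac{\theta_1+\theta_2}n.
\end{equation}
To prove \eqref{ib}, split both $a$ and $b$, and take $\theta_i=0$ for a low part and $\theta_i=\frac14$ for a high part. Each part contributes a factor $N^{-\theta_i}\sqrt G$, while $\|f\|_{r'}\leq N^{\theta_1+\theta_2}|f|_s$ by interpolation. To prove \eqref{ic}, note that $\|b\|_{\dot H^{\alpha+\theta}}\leq N^\theta\sqrt G[b]_s$ for $\theta=0,\frac14$. Then use \eqref{HS} with $(\theta_1,\theta_2)=(0,0)$ for $a^\ell$ and $(\frac14,-\frac14)$ for $a^h$.

If $R=\max(|\eta|,|\xi-\eta|)$, then $m(|\xi|)^{1/2}|\xi-\eta|\leq Cm(R)^{1/2}R$. Young's convolution inequality yields $\|a\cdot\nabla a\|_V\leq C\|\widehat a\|_1\|\nabla a\|_V$. Since $r\leq N\sqrt{sm(r)}$ for $r\geq N$, we have $\|\nabla a\|_V\leq N[a]_s$. With \eqref{L1} and $\frac n2+1=2\alpha$, this proves \eqref{id}.

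For \eqref{if}, take a smooth partition $1=\chi(\xi/N)+\sum_{j\geq0}\varphi(\xi/M_j)$, where $M_j=2^jN$, $\chi$ is supported in $|\xi|\leq1$, and $\varphi$ in $\frac12\leq|\xi|\leq2$. The first piece of $\nabla a$ is bounded by $CN\|\widehat{a^\ell}\|_1\leq CGs^{-1/2}\|a\|_V$. The $j$-th piece is the convolution of $f$ with
$$K_j(x)=M_j^{n+1}m(M_j)^{-1}\kappa_j(M_jx),$$
where the $\widehat{\kappa_j}$ are supported in a fixed annulus and are bounded in $C^1$, by \eqref{g1}. Hence
$$\|\kappa_j\|_{q'}\leq\|(1+|x|)^{-1}\|_{2n}\|(1+|x|)\kappa_j\|_2\leq C,$$
and $\|K_j\|_{q'}\leq Cg(M_j)M_j^{-1/2}\leq CGN^{-1/2}2^{-j/10}$. Summing over $j$ finishes the proof.
\end{proof}

By \eqref{lh} and \eqref{L1}, $V\subset W^{1,\infty}+H^1$. In particular $V$ embeds compactly in $L^2_{loc}$. Truncation to Fourier annuli shows that band-limited $L^2$ fields are dense in $X$, and solenoidal ones in $X_\sigma$. Since $H^\alpha\subset X$ continuously, $C_c^\infty$ is dense in $X$ and $C^\infty_{c,\sigma}$ is dense in $X_\sigma$.

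We use the following results of DiPerna-Lions \cite[Section II]{DL}. Let $u\in L^1(0,T;W^{1,1}_{loc})$ be divergence-free, with $u/(1+|x|)\in L^1(0,T;L^1+L^\infty)$. For bounded $\rho_0$, the transport equation has a unique bounded weak solution $\rho$. It is renormalized, it belongs to $C([0,T];L^1_{loc})$, and the measures of its sublevel and superlevel sets are conserved. Suppose that divergence-free fields $u^j$ converge to $u$ in $L^1(0,T;L^1_{loc})$, and that $\rho^j$ are corresponding uniformly bounded renormalized solutions with $\rho^j(0)\to\rho_0$ in $L^1_{loc}$. Then $\rho^j\to\rho$ in $C([0,T];L^1_{loc})$.

These facts apply to every Leray-Hopf solution. We use \eqref{ie} for $\rho(t)$ in case (D1), and for $1_{\{\rho(t)<c\}}$ in case (D2). This gives, uniformly in $t$,
\begin{equation}\label{equiv}
\tC^{-1}\|a\|_X\leq\|a\|_V+\|\sqrt{\rho(t)}\,a\|_2\leq\tC\|a\|_X,\qquad a\in V.
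\end{equation}

\subsection{Approximate solutions and a scale of small dissipation}

Let $Y_k$ consist of the fields in $L^2_\sigma$ with spectrum in $|\xi|\leq k$, and let $P_k$ be the orthogonal projection onto $Y_k$. Consider
\begin{equation}\label{app}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad P_k(\rho\dot u)+\cL u=0,\qquad u(t)\in Y_k.
\end{equation}
The initial density is taken smooth, with bounded derivatives, and between a positive constant and $\bar\rho$. Then $v\mapsto P_k(\rho v)$ is invertible on $Y_k$, and all Sobolev norms are equivalent on $Y_k$. By characteristics, $u\mapsto\rho$ is Lipschitz from bounded subsets of $C([0,T];Y_k)$ to $C([0,T];L^\infty)$. The contraction principle therefore gives a local solution, with $\rho$ smooth in $x$ and $u$ of class $C^2$ in time with values in $Y_k$. It is global because
\begin{equation}\label{en}
E(t)+2\int_0^tD\,d\tau=E(0),\qquad E:=\|\sqrt\rho u\|_2^2,\quad D:=\|u\|_V^2.
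\end{equation}
In this subsection and the next, $(\rho,u)$ solves \eqref{app}. No constant depends on $k$ or on the lower bound of the density.

\begin{lemma}\label{Lfrozen}
Let $t_0\geq0$, $s>0$, and let $v\in Y_k$ have spectrum in $|\xi|\leq N_s$. Then
\begin{equation}\label{frozen}
\int_{t_0}^{t_0+s}D\,dt\leq C\|\sqrt\rho(u-v)(t_0)\|_2^2+C\|v\|_V^2\Big[s+G(s)^2\Big(\int_{t_0}^{t_0+s}\sqrt D\,dt\Big)^2\Big].
\end{equation}
\end{lemma}

\begin{proof}
Put $W=\|\sqrt\rho(u-v)\|_2$. Testing \eqref{app} with $u-v$ gives
\begin{equation}\label{rel0}
\frac12\frac d{dt}W^2=-\langle u,u-v\rangle_V-\int\rho(u-v)\cdot(u\cdot\nabla v)\,dx.
\end{equation}
Since $[v]_s\leq2\|v\|_V$, \eqref{ic} implies
$$\frac d{dt}W^2+D\leq\|v\|_V^2+CG(s)\|v\|_V\sqrt D\,W.$$
Integrate in time, take the supremum over $[t_0,t_0+s]$, and absorb $\sup W$ by Young's inequality.
\end{proof}

For $0<s\leq T$ let
$$I_T(s)=\int_{T-s}^TD\,dt.$$
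The next lemma is the main step of the proof.

\begin{lemma}\label{Lscale}
There is $C_1=C_1(n,\bar\rho)$ with the following property. If $0<\varepsilon\leq1$, $0<s_1<s_0\leq T$ and
\begin{equation}\label{osg}
\int_{s_1}^{s_0}\frac{ds}{sG(s)}>C_1\sqrt{\frac{E(0)}\varepsilon},
\end{equation}
then $G(s)^2I_T(s)\leq\varepsilon$ for some $s\in[s_1,s_0]$.
\end{lemma}

\begin{proof}
Write $I=I_T$ and set
$$d(s)=D(T-s),\qquad h(s)=\int_0^s\sqrt{d(\tau)}\,d\tau,\qquad Z(s)=\int_0^s\Big(d(\tau)+\frac{h(\tau)^2}{\tau^2}\Big)d\tau.$$
Hardy's inequality gives $I\leq Z\leq5I$. Apply Lemma \ref{Lfrozen} with $t_0=T-s$ and $v=u(T-s)^\ell$. Then $\|v\|_V^2\leq d(s)$ and, by \eqref{lh}, $\|u(t_0)-v\|_2^2\leq s\,d(s)$. We obtain \eqref{idea}, that is,
$$I\leq C\,d\,(s+G^2h^2).$$
Suppose that $G^2I>\varepsilon$ on all of $[s_1,s_0]$. At points where $s\geq G^2h^2$,
$$\frac{\sqrt I}{G}\leq\frac I{\sqrt\varepsilon}\leq\frac{Cs\,d}{\sqrt\varepsilon}.$$
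At the other points,
$$\frac{\sqrt I}G\leq Ch\sqrt d\leq Cs\Big(d+\frac{h^2}{s^2}\Big).$$
In both cases, since $0<Z\leq5I$,
$$\frac1{sG(s)}\leq\frac C{\sqrt\varepsilon}\,\frac{Z'(s)}{\sqrt{Z(s)}}.$$
Integrating over $[s_1,s_0]$ and using $Z(s_0)\leq\frac52E(0)$, we contradict \eqref{osg} if $C_1$ is large enough.
\end{proof}

\subsection{Estimates of $\|u\|_V$ and $\|\sqrt\rho\,\partial_tu\|_2$}

\begin{lemma}\label{Leps}
There is $\varepsilon_0=\varepsilon_0(n,\bar\rho)\in(0,1)$ such that the following hold.

{\rm(a)} If $sG(s)^2D(t_0)\leq4\varepsilon_0$, then $D\leq2D(t_0)$ on $[t_0,t_0+s]$, and
$$\int_{t_0}^{t_0+s}\big(\|\sqrt\rho\,\partial_tu\|_2^2+\|\cL u\|_2^2\big)dt\leq CD(t_0).$$

{\rm(b)} If $0<s\leq T$ and $G(s)^2I_T(s)\leq\varepsilon_0$, then, with $J=[T-\frac s2,T]$,
\begin{equation}\label{eps}
\sup_J\big(sD+s^2\|\sqrt\rho\,\partial_tu\|_2^2+s^2\|\cL u\|_2^2\big)+s^2\int_J\|\partial_tu\|_V^2\,dt\leq CI_T(s).
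\end{equation}
\end{lemma}

\begin{proof}
Write $G=G(s)$, $z=u\cdot\nabla u$, $A=\|\sqrt\rho\,\partial_tu\|_2$ and $B=\|\partial_tu\|_V$.

(a) By \eqref{app} and \eqref{ic},
$$\|\cL u\|_2\leq C(A+\|z\|_2),\qquad\|z\|_2\leq CGD+CG\sqrt{sD}\,\|\cL u\|_2.$$
If $\varepsilon_0$ is small, then as long as $sG^2D\leq8\varepsilon_0$ we infer
\begin{equation}\label{stokes}
\|z\|_2\leq CGD+C\sqrt{\varepsilon_0}A,\qquad[u]_s^2\leq C(D+sA^2).
\end{equation}
Testing \eqref{app} with $\partial_tu$ gives $\frac12D'+A^2\leq C\|z\|_2A$. Hence
$$D'+A^2\leq CG^2D^2\leq C\varepsilon_0s^{-1}D.$$
Choose $\varepsilon_0$ with $e^{C\varepsilon_0}\leq\frac32$. A continuity argument shows that $D\leq\frac32D(t_0)$ and that \eqref{stokes} holds on $[t_0,t_0+s]$. The integral bound follows.

(b) Put $I=I_T(s)$. Choose $t_0\in[T-s,T-\frac{3s}4]$ with $D(t_0)\leq4I/s$. By (a), \eqref{stokes} holds on $[t_0,T]$, and
\begin{equation}\label{first}
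\sup_{[t_0,T]}D+\int_{t_0}^TA^2\,dt\leq\frac{CI}s.
\end{equation}
So there is $t_1\in[T-\frac{3s}4,T-\frac s2]$ with $A(t_1)^2\leq CI/s^2$. Differentiate \eqref{app} in time, test with $\partial_tu$, and use $\partial_t\rho=-\dv(\rho u)$. With \eqref{ib}, this gives
\begin{align*}
\frac12\frac d{dt}A^2+B^2&=-\int\rho u\cdot\nabla(\dot u\cdot\partial_tu)\,dx-\int\rho(\partial_tu\cdot\nabla u)\cdot\partial_tu\,dx\\
&\leq CG\sqrt D\,\Big(|\rho\partial_tu|_s\big(\|\dot u\|_V+B\big)+|\rho\dot u|_sB\Big).
\end{align*}
By \eqref{ic}, \eqref{id} and \eqref{stokes}, $\|z\|_2+\sqrt s\|z\|_V\leq CG(D+sA^2)$. Set
$$S=B+s^{-1/2}\big(A+G(D+sA^2)\big).$$
Then $\|\dot u\|_V\leq CS$, and \eqref{ia} gives $|\rho\partial_tu|_s+|\rho\dot u|_s\leq C\sqrt s\,S$. The right side above is thus at most $C\sqrt{\varepsilon_0}S^2$. Decreasing $\varepsilon_0$ if necessary, we get
$$\frac d{dt}A^2+B^2\leq C\big(s^{-1}+sG^2A^2\big)A^2+Cs^{-2}D.$$
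By \eqref{first}, the coefficient of $A^2$ has integral at most $C$ over $[t_1,T]$. Gronwall's inequality yields $\sup_JA^2+\int_JB^2\leq CI/s^2$. The bound for $\cL u$ follows from \eqref{stokes}.
\end{proof}

\subsection{Global existence and exponential decay}

We need a version of \eqref{rel0} for weak solutions.

\begin{lemma}\label{Lrel}
Let $(\rho,u)$ be any Leray-Hopf solution, and let $\phi\in H^1(t_1,t_2;X_\sigma)$ with $0\leq t_1<t_2<\infty$. Then, on $(t_1,t_2)$,
\begin{equation}\label{two}
\begin{aligned}
\frac d{dt}\int\rho u\cdot\phi\,dx&=\int\rho u\cdot(\partial_t\phi+u\cdot\nabla\phi)\,dx-\langle u,\phi\rangle_V,\\
\frac d{dt}\int\rho|\phi|^2\,dx&=2\int\rho\phi\cdot(\partial_t\phi+u\cdot\nabla\phi)\,dx.
\end{aligned}
\end{equation}
The function
\begin{equation}\label{Psi}
\Psi_\phi(t)=\|\sqrt\rho(u-\phi)\|_2^2+\Big(E_0-\|\sqrt\rho u\|_2^2-2\int_0^t\|u\|_V^2\,d\tau\Big)
\end{equation}
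has an absolutely continuous representative on $[t_1,t_2]$, and
\begin{equation}\label{rel}
\frac12\Psi_\phi'=-\langle u,u-\phi\rangle_V-\int\rho(u-\phi)\cdot(\partial_t\phi+u\cdot\nabla\phi)\,dx.
\end{equation}
If $t_1=0$, then $\Psi_\phi(0)=\|\sqrt{\rho_0}(u_0-\phi(0))\|_2^2$.
\end{lemma}

\begin{proof}
For smooth, solenoidal $\phi$ with compact support, \eqref{two} and the initial values are the weak formulation, tested with $\phi$ and $|\phi|^2$. By \eqref{equiv}, $u\in L^2(0,t_2;X)$. By \eqref{ia} and \eqref{ib},
$$\int\rho|a_1||a_2||\nabla a_3|\,dx\leq\tC\|a_1\|_X\|a_2\|_X\|a_3\|_X.$$
Hence, as functions of $\phi\in H^1(t_1,t_2;X_\sigma)$, the right sides of \eqref{two} are continuous with values in $L^1(t_1,t_2)$. The integrals on the left are continuous with values in $L^\infty(t_1,t_2)$. So \eqref{two} extends by density. Expanding the square in \eqref{Psi} cancels $\|\sqrt\rho u\|_2^2$, and \eqref{rel} follows.
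\end{proof}

Note that the bracket in \eqref{Psi} is nonnegative, by \eqref{EI}.

\begin{lemma}\label{Lex}
Under the assumptions of Theorem \ref{Th1}, there is a Leray-Hopf solution satisfying {\rm(i)} and {\rm(iv)}. It also has the following properties.

{\rm(a)} For $0<\tau<T<\infty$, $u\in H^1(\tau,T;X_\sigma)$ and $\dot u\in L^2(\tau,T;X)$. For a.e. $t$,
\begin{equation}\label{strong}
\int\rho\dot u\cdot w\,dx+\langle u,w\rangle_V=0\qquad\text{for all }w\in X_\sigma.
\end{equation}

{\rm(b)} Estimate \eqref{frozen} holds with $t_0=0$ for all $v\in X_\sigma$ with spectrum in $|\xi|\leq N_s$.

{\rm(c)} If $G(s)^2I_T(s)<\varepsilon_0$, then, with $J=[T-\frac s2,T]$,
\begin{equation}\label{eps2}
s\sup_JD+s^2\int_J\|\dot u\|_V^2\,dt+\frac s{G(s)^2}\int_J\|\nabla u\|_\infty^2\,dt\leq CI_T(s).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: uniform bounds.} Choose $k_j\to\infty$ and $u_0^j\in Y_{k_j}$ with $u_0^j\to u_0$ in $L^2(\rho_0dx)$. If $u_0\in X_\sigma$, we also require convergence in $X$. Let $\rho_0^j$ be $\delta_j$ plus the mollification of $\rho_0$ at scale $\delta_j$, where $\delta_j\in(0,1)$ tends to $0$ so fast that $\int|\rho_0^j-\rho_0||u_0^j|^2\,dx\to0$. Let $(\rho^j,u^j)$ solve \eqref{app} with these data. Then $E^j(0)\to E_0$ and $\rho_0^ju_0^j\to\rho_0u_0$ in $L^2$.

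By \eqref{G2} and Lemma \ref{Lscale} with $s_0=\min(\tau,1)$, the following holds.
\begin{itemize}
\item[(P)] For every $\tau>0$ there is $s_1>0$ such that, for all large $j$ and all $T\geq\tau$, some $s\in[s_1,\min(T,1)]$ satisfies $G(s)^2I_T^j(s)\leq\varepsilon_0$.
\end{itemize}
This is the only place where \eqref{g2} is used. Put
$$\cE=D+\|\sqrt\rho\,\partial_tu\|_2^2+\|\cL u\|_2^2.$$
By (P) and \eqref{eps},
$$\cE^j(T)+\int_{T-s_1/2}^T\|\partial_tu^j\|_V^2\,dt\leq\tC_\tau\int_{(T-1)_+}^TD^j\,dt,\qquad T\geq\tau.$$
Taking the supremum and the integral over $T\geq t$, and using \eqref{en}, we find
\begin{equation}\label{unif}
\sup_{(t,\infty)}\cE^j+\int_t^\infty\big(\cE^j+\|\partial_tu^j\|_V^2\big)\,dt'\leq\tC_\tau E^j\big((t-1)_+\big),\qquad t\geq\tau.
\end{equation}

\emph{Step 2: the limit.} The sequence $u^j$ is bounded in $L^2(0,\infty;V)$ and in each $H^1(\tau,T;V)$. A subsequence converges to some $u$ weakly in these spaces and strongly in $C([\tau,T];L^2_{loc})$. It therefore also converges in $L^1(0,T;L^2_{loc})$. By the stability result recalled above, $\rho^j\to\rho$ in $C([0,T];L^1_{loc})$.

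Let $\phi$ be a solenoidal test function, and test \eqref{app} with $P_{k_j}\phi$. These fields converge to $\phi$ in $C^1_tH^l_x$ for every $l$. The fields $\rho^ju^j$ and $\rho^ju^j\otimes u^j$ are bounded in $L^\infty_tL^2_x$ and $L^\infty_tL^1_x$ respectively, and they converge locally in $L^1$. We can thus pass to the limit. Lower semicontinuity gives \eqref{EI}, so $(\rho,u)$ is a Leray-Hopf solution.

Since $\sqrt{\rho^j}\partial_tu^j\to\sqrt\rho\,\partial_tu$ in distributions for $t>0$, the limit satisfies \eqref{unif} with $\tC_\tau E_0$ on the right. By \eqref{equiv}, $u\in H^1(\tau,T;X_\sigma)$. Using \eqref{ic} and \eqref{id} with $s=1$, we obtain, for $t\geq\tau$,
\begin{equation}\label{udot}
\|\sqrt\rho\dot u\|_2^2\leq\tC_\tau\cE,\qquad\|\dot u\|_V^2\leq\tC_\tau\big(\cE+\|\partial_tu\|_V^2\big).
\end{equation}
Polarize the second identity in \eqref{two}, apply it to the pair $(u,w)$, and compare with the first identity for $\phi=w$. This gives \eqref{strong}, with a null set independent of $w$ because $X_\sigma$ is separable. Thus (a) holds, and
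$$\cL u=-\mathbb P(\rho\dot u),\qquad\nabla p:=-(\mathrm{Id}-\mathbb P)(\rho\dot u).$$
By \eqref{if}, \eqref{ia} and \eqref{udot}, for $t\geq\tau$,
\begin{equation}\label{lip}
\|\nabla p\|_2^2\leq\tC_\tau\cE,\qquad\|\nabla u\|_\infty^2\leq\tC_\tau\big(\cE+\|\partial_tu\|_V^2\big).
\end{equation}

\emph{Step 3: energy equality.} By \eqref{rel} with $\phi=u$, the function $\Psi_u$ is constant on $(0,\infty)$. For time-independent $v\in X_\sigma$ we have $0\leq\Psi_u\leq\Psi_v$. Let $t\to0$, and then let $v\to u_0$ in $L^2(\rho_0dx)$. This shows that $\Psi_u=0$, which is the energy equality and completes (i). It follows that $\Psi_v=\|\sqrt\rho(u-v)\|_2^2$. Hence \eqref{rel} becomes \eqref{rel0}, and the proof of Lemma \ref{Lfrozen} gives (b).

Both terms on the left of \eqref{en} are lower semicontinuous as $j\to\infty$, and their sum converges to the corresponding sum for $u$. Therefore $E^j(t)\to E(t)$ and $I_T^j(s)\to I_T(s)$. So \eqref{unif} holds for $(\rho,u)$, and so does \eqref{eps} whenever $G(s)^2I_T(s)<\varepsilon_0$, with essential suprema. In that case \eqref{ic} and \eqref{id} give, on $J$,
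$$\|u\cdot\nabla u\|_2+\sqrt s\,\|u\cdot\nabla u\|_V\leq\frac{CG(s)I_T(s)}s\leq\frac{C\sqrt{I_T(s)}}s.$$
By \eqref{if} and \eqref{ia},
$$\|\nabla u\|_\infty\leq CG(s)\Big(\frac{\sqrt{I_T(s)}}s+\sqrt s\,\|\dot u\|_V\Big).$$
These two bounds and \eqref{eps} prove (c).

\emph{Step 4: decay.} In case (D1), \eqref{ie} with $s=1$ and the conservation of $\|\rho\|_{\frac{2n}{n+2}}$ give $\gamma E\leq2D$, with $\gamma$ as in the theorem. Since $E'=-2D$, we have $E(t)\leq E_0e^{-\gamma t}$. Moreover,
$$\|p\|_2\leq C\|\rho\dot u\|_{\frac{2n}{n+2}}\leq C\|\rho_0\|_{n/2}^{1/2}\|\sqrt\rho\dot u\|_2,$$
and $\frac n2\geq\frac{2n}{n+2}$. Now (iv) follows from \eqref{unif}, \eqref{udot} and \eqref{lip} with $\tau=1$.
\end{proof}

\subsection{Time-weighted estimates near $t=0$ and the gradient of $\rho$}

From now on $(\rho,u)$ is the solution of Lemma \ref{Lex}. Put
$$\Gamma(t)=G(t)^2D(t)+t^2G(t)^2\|\dot u(t)\|_V^2+t\|\nabla u(t)\|_\infty^2.$$

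\begin{lemma}\label{Lweight}
If $g$ is bounded or \eqref{U} holds, then
\begin{equation}\label{weight}
\lim_{t\to0}tG(t)^2D(t)=0,\qquad\int_0^T\Gamma\,dt<\infty\quad\text{for all }T<\infty.
\end{equation}
If $u_0\in X_\sigma$, then assertion {\rm(iii)} of Theorem \ref{Th1} holds.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{GD}
\int_0^1G(t)^2D(t)\,dt<\infty.
\end{equation}
For bounded $g$ this follows from \eqref{EI}. Assume \eqref{U}. Since $m/g^2$ is increasing,
\begin{equation}\label{U2}
\int_{|\xi|\leq N_1}m|\widehat{u_0}|^2\,d\xi+\int_{|\xi|>N_1}g^2|\widehat{u_0}|^2\,d\xi<\infty.
\end{equation}
Let
$$Q(s)=\int\min(1,sm)|\widehat{u_0}|^2\,d\xi=s\|u_0^\ell\|_V^2+\|u_0^h\|_2^2.$$
Lemma \ref{Lex}(b) with $v=u_0^\ell$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{Q}
\int_0^sD\,dt\leq CQ(s)+CG(s)^2Q(s)\int_0^sD\,dt.
\end{equation}
Since $G$ is nonincreasing and $sG^2$ is increasing, $G(s)^2\min(1,sm(r))\leq g(r)^2$. The left side tends to $0$ as $s\to0$. By \eqref{U2} and dominated convergence, $G(s)^2Q(s)\to0$. So \eqref{Q} yields $\int_0^sD\leq CQ(s)$ for small $s$.

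Let $d\mu=-(G^2)'(s)\,ds$, a nonnegative measure. By \eqref{G}, $\int_0^\tau s\,d\mu\leq\tau G(\tau)^2$ for all $\tau>0$. Using this with $\tau=1/m(r)$ and with $\tau=1$, we get
$$\int_0^1\min(1,sm(r))\,d\mu(s)\leq\min\big(2g(r)^2,\ G(1)^2m(r)\big).$$
Thus $\int_0^1Q\,d\mu<\infty$, by \eqref{U2}. Tonelli's theorem now proves \eqref{GD}:
$$\int_0^1G^2D\,dt=G(1)^2\int_0^1D\,dt+\int_0^1\Big(\int_0^sD\,dt\Big)d\mu(s)<\infty.$$

By \eqref{GD}, $G(T/2)^2I_T(T/2)\leq2\int_{T/2}^TG^2D\,dt\to0$ as $T\to0$. For small $T$ we may therefore use \eqref{eps2} with $s=T/2$. This gives
$$TG(T)^2D(T)+\int_{3T/4}^T\Gamma\,dt\leq C\int_{T/2}^TG^2D\,dt.$$
Summing over $T=(3/4)^iT_0$, with $T_0$ small, proves \eqref{weight} near $t=0$. Away from $t=0$ we use \eqref{udot} and \eqref{lip}.

Now let $u_0\in X_\sigma$. Then $D^j(0)$ is bounded and $sG(s)^2\to0$. So Lemma \ref{Leps}(a) applies to $u^j$ with $t_0=0$ and some $s$ independent of $j$. Together with (i), this gives the bounds in (iii) for $u$, $\sqrt\rho\,\partial_tu$ and $\cL u$. Since $D$ is bounded, \eqref{eps2} implies, for small $T$,
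$$\int_{3T/4}^T\|\nabla u\|_\infty\,dt\leq\tC G(T)\sqrt T\leq\tC T^{3/10}.$$
Summing as before and using (i), we obtain $\nabla u\in L^1(0,T;L^\infty)$ for all finite $T$. In case (D1), (iv) allows $T=\infty$. The flow of $u$ is thus bi-Lipschitz and measure preserving, and it transports $\rho$. Consequently
$$\|\nabla\rho(t)\|_r\leq\|\nabla\rho_0\|_r\exp\Big(\int_0^t\|\nabla u\|_\infty\,d\tau\Big).\qedhere$$
\end{proof}

\subsection{The proof of Theorem \ref{Th1}}

Lemmas \ref{Lex} and \ref{Lweight} give (i), (iii) and (iv). It remains to deduce (ii) from \eqref{weight}.

Let $(\tr,\tu)$ be any Leray-Hopf solution with the same data, and fix $T<\infty$. In this subsection $\tC$ may depend on $T$. Write $\widetilde\Psi_\phi$ for the function \eqref{Psi} formed with $(\tr,\tu)$, and set
$$\zeta=\tr-\rho,\qquad w=\tu-u,\qquad\Psi=\widetilde\Psi_u\geq\|\sqrt{\tr}\,w\|_2^2.$$
By Lemma \ref{Lrel}, $\Psi$ is locally absolutely continuous on $(0,T]$. Since $\partial_tu+\tu\cdot\nabla u=\dot u+w\cdot\nabla u$, \eqref{rel} and \eqref{strong} give
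\begin{equation}\label{diff}
\frac12\Psi'+\|w\|_V^2=-\int\zeta\,\dot u\cdot w\,dx-\int\tr\,w\cdot(w\cdot\nabla u)\,dx=:R_1+R_2.
\end{equation}

Say that a function $F\geq0$ \emph{controls} $\zeta(t)$ if $|\int\zeta(t)\psi\,dx|\leq\int F|\nabla\psi|\,dx$ for all $\psi\in C_c^\infty$. In that case
\begin{equation}\label{control}
\Big|\int\zeta(t)\,a\cdot b\,dx\Big|\leq CG(t)|F|_t\|a\|_V\|b\|_V,\qquad a,b\in X.
\end{equation}
For $a,b\in C_c^\infty$ this follows from \eqref{ib}. It extends to $X$ by density, because $|\zeta|\leq\rho+\tr$ and \eqref{equiv} holds for both densities.

\emph{Step 1: $\Psi(t)\to0$ as $t\to0$.} The two mass equations give
$$\zeta(t)=-\dv F_0(t),\qquad F_0(t)=\int_0^t(\tr\,\tu-\rho u)\,d\tau.$$
So $|F_0(t)|$ controls $\zeta(t)$. By \eqref{ia} and \eqref{EI}, $|F_0(t)|_t\leq Ct\sqrt{E_0}$. Fix $v\in X_\sigma$. From \eqref{control}, \eqref{weight} and $G(t)\geq G(1)$ for $t\leq1$, we get
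$$\Big|\int\zeta|u-v|^2\,dx\Big|\leq\tC\,tG(t)\big(D(t)+\|v\|_V^2\big)\to0\qquad(t\to0).$$
By \eqref{Psi},
$$\Psi\leq2\widetilde\Psi_v+2\int\tr|u-v|^2\,dx=2\widetilde\Psi_v+2\Psi_v+2\int\zeta|u-v|^2\,dx.$$
Hence $\limsup_{t\to0}\Psi\leq4\|\sqrt{\rho_0}(u_0-v)\|_2^2$, which is arbitrarily small since $u_0\in\cH$. In particular,
$$\Theta(t):=\sup_{(0,t]}\Psi+\int_0^t\|w\|_V^2\,d\tau$$
is bounded on $(0,T]$.

\emph{Step 2: the difference of the densities.} For $0<\tau\leq t\leq T$, let $\Phi_{t,\tau}$ be the flow of $u$ from time $\tau$ to time $t$. It is well defined and measure preserving, by (i) and \eqref{L1}. Following \cite{HSWZ}, we use \eqref{weight} to bound
$$\|\nabla\Phi_{t,\tau}\|_\infty\leq\exp\int_\tau^t\|\nabla u\|_\infty\,dt'\leq\exp\Big(\tC\sqrt{\log(t/\tau)}\Big)\leq\tC\Big(\frac t\tau\Big)^{1/4}.$$
For $\psi\in C_c^\infty$, the function $\psi^\tau=\psi\circ\Phi_{t,\tau}$ is Lipschitz and compactly supported on $[\tau_0,t]\times\R^n$ for each $\tau_0>0$. It solves $\partial_\tau\psi^\tau+u\cdot\nabla\psi^\tau=0$. Testing
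$$\partial_t\zeta+\dv(\zeta u)=-\dv(\tr w)$$
with this function gives
$$\int\zeta(t)\psi\,dx=\int\zeta(\tau_0)\psi^{\tau_0}\,dx+\int_{\tau_0}^t\!\int\tr w\cdot\nabla\psi^\tau\,dx\,d\tau.$$
The first term on the right is bounded by $\|F_0(\tau_0)\|_2\|\nabla\psi^{\tau_0}\|_2=O(\tau_0^{3/4})$. Letting $\tau_0\to0$, we see that $\zeta(t)$ is controlled by
$$F(t)=\tC\int_0^t\Big(\frac t\tau\Big)^{1/4}|\tr w|(\tau)\circ\Phi_{t,\tau}^{-1}\,d\tau.$$
The flow preserves Lebesgue norms. Hence \eqref{ia} with $s=t$ yields
\begin{equation}\label{F}
|F(t)|_t\leq\tC\int_0^t\Big(\frac t\tau\Big)^{1/4}\big(\sqrt{\Psi(\tau)}+\sqrt t\,\|w(\tau)\|_V\big)\,d\tau\leq\tC\,t\sqrt{\Theta(t)}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{control} and \eqref{F},
$$|R_1|\leq\tC\,tG(t)\|\dot u\|_V\sqrt\Theta\,\|w\|_V\leq\tfrac14\|w\|_V^2+\tC\,\Gamma\Theta.$$
For $R_2$ we use \eqref{ia} and \eqref{ib} at the scale $s=\eta t$, where $0<\eta<1$:
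$$|R_2|\leq C\eta^{-1/5}G(t)\sqrt{D\Psi}\,\|w\|_V+C\eta^{3/10}\sqrt{tG(t)^2D}\,\|w\|_V^2.$$
The function $tG(t)^2D(t)$ is bounded on $(0,T]$. We may thus fix $\eta$ so small that $|R_2|\leq\frac14\|w\|_V^2+\tC\Gamma\Theta$. Integrating \eqref{diff} and using Step 1, we arrive at
$$\Theta(t)\leq\tC\int_0^t\Gamma\Theta\,d\tau.$$
Since $\Gamma\in L^1(0,T)$, Gronwall's inequality gives $\Theta=0$. Thus $\tu=u$, and \eqref{F} gives $\tr=\rho$. Theorem \ref{Th1} is proved. \qed

\appendix
\section{The case of exponents below $\frac12+\frac n4$}

For constant density and $n=3$, global regularity persists slightly below the exponent $\frac54$ on bounded sets of data. This is due to Colombo-De Lellis-Massaccesi \cite{CDM}, and Colombo-Haffter \cite{CH} gave an explicit range. Lemma \ref{Lscale} needs only that the integral in \eqref{osg} be large, so it yields a result of this kind with rough density and vacuum.

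\begin{thm}\label{Th2}
Let $n\geq3$, and let $0\leq\rho_0\in L^\infty$ satisfy {\rm(D1)} or {\rm(D2)}. There is $c_0\in(0,\frac15]$, depending only on $n$ and $\|\rho_0\|_\infty$, with the following property. If $\cL=(-\Delta)^\beta$, $u_0\in X_\sigma$ (with $V=\dot H^\beta$), and
\begin{equation}\label{beta}
0<\frac12+\frac n4-\beta\leq\frac{c_0}{1+\|\sqrt{\rho_0}u_0\|_2+\log(1+\|\Lambda^\beta u_0\|_2)},
\end{equation}
then \eqref{NS} has exactly one global Leray-Hopf solution. It satisfies {\rm(i)}, {\rm(iii)} and {\rm(iv)} of Theorem \ref{Th1}, where $\tC$ now also depends on $\|\Lambda^\beta u_0\|_2$.
\end{thm}

\begin{proof}
Here $g(r)=r^{2(\alpha-\beta)}$ satisfies \eqref{g1}, and
$$G(s)=s^{-\nu},\qquad\nu=\frac{\alpha-\beta}\beta\leq\alpha-\beta\leq\frac15.$$
Condition \eqref{U} holds with $b=0$. So it is enough to verify property (P) in the proof of Lemma \ref{Lex}. Put
$$D_0=\|\Lambda^\beta u_0\|_2^2,\qquad s_0=\Big(\frac{\varepsilon_0}{2+2D_0}\Big)^2.$$
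For large $j$ we have $s_0G(s_0)^2D^j(0)\leq\sqrt{s_0}\,D^j(0)\leq\varepsilon_0/2$. By Lemma \ref{Leps}(a), $D^j\leq2D^j(0)$ on $[0,s_0]$. Hence $G(T)^2I_T^j(T)\leq\varepsilon_0$ for $T\leq s_0$, and for such $T$ we take $s=T$.

If $c_0$ is small, \eqref{beta} gives $\nu\log(1/s_0)\leq1$ and
$$\int_0^{s_0}\frac{ds}{sG(s)}=\frac{s_0^\nu}\nu\geq\frac1{e\nu}>C_1\sqrt{\frac{1+E_0}{\varepsilon_0}}.$$
Here it matters that $C_1$ and $\varepsilon_0$ do not depend on $g$. Thus \eqref{osg} holds with $\varepsilon=\varepsilon_0$ for some $s_1>0$ and all large $j$. Lemma \ref{Lscale} then provides the required $s\in[s_1,s_0]$ for every $T\geq s_0$. Replacing $s_1$ by $\min(s_1,\tau)$ gives (P).
\end{proof}

\end{document}
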